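\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,bm,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{\mathsf{V}}
\DeclareMathOperator{\W}{\mathsf{W}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\g}{{\bm{g}}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\bt}{{\bm{t}}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\bbe}{{\bm{\beta}}}
\newcommand{\del}{\partial}
\newcommand{\con}{\subseteq}
\newcommand{\ot}{\otimes^{\mathsf{L}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[subsection]
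\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[Cohomological supports of licci rings]{Cohomological supports and embedded deformations of licci rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomological support of every local ring in the linkage class of a complete intersection. It is a linear space whose codimension is the largest codimension of an embedded deformation of the ring. For these rings, in every characteristic, this answers two questions of Pollitz and a question of Avramov on central elements in the homotopy Lie algebra. We also prove a lifting theorem: a licci quotient of a complete regular local ring lifts from any intermediate complete intersection over which it has finite projective dimension. It follows that one deformation of a licci ring accounts for all its modules of finite complete intersection dimension and all its quasi-complete intersection ideals.
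\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$. Write its completion as $\widehat R=Q/I$, where $(Q,\n,k)$ is a complete regular local ring and $I\con\n^2$. Building on work of Avramov and Buchweitz \cite{SV} and of Jorgensen \cite{Jor}, Pollitz \cite{Pol} attached to $R$ a closed cone $\V(R)$ in the vector space $I/\n I$, the \emph{cohomological support} of $R$. Apart from the origin, its points are the classes of those relations $f$ for which $\widehat R$ has infinite projective dimension over $Q/(f)$. The cone is zero precisely when $R$ is a complete intersection.

There is one evident reason for $\V(R)$ to be small. An \emph{embedded deformation of codimension $c$} is a presentation $\widehat R\cong P/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a regular sequence in the square of the maximal ideal of a local ring $P$. Such a presentation confines $\V(R)$ to a linear subspace of codimension $c$. Pollitz showed that nothing else happens in codepth at most three \cite[Theorem C]{Pol}. He asked whether $\V(R)$ is always a union of linear spaces, and whether a linear subspace containing $\V(R)$ always comes from an embedded deformation.

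The second question strengthens an older one. An embedded deformation of codimension $c$ produces $c$ independent central elements of degree two in the homotopy Lie algebra $\pi(R)$, and Avramov \cite[Problem 4.3]{Asy} asked for the converse. He proved it in codepth at most three, for rings one link from a complete intersection, and for Gorenstein rings that have codimension four or are two links from a complete intersection. L\"ofwall \cite{Lof} proved it for Koszul algebras, and Briggs, Grifo and Pollitz \cite{BGPm} for monomial rings. Some hypothesis is needed. There are supports that are not unions of linear spaces (see \cite{BGPm,FFK,Gin}), and a counterexample to Avramov's question is announced in \cite{BGPm}.

We call $R$ \emph{licci} if $\widehat R$ has a presentation as above in which $I$ can be linked to a complete intersection in finitely many steps. For these rings all three questions have affirmative answers. There is no restriction on the codimension, the number of links, or the residue field.

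\begin{introthm}\label{introA}
If $R$ is licci, then $\V(R)$ is a linear subspace of $I/\n I$, and the following integers are equal:
\begin{enumerate}
\item the codimension of $\V(R)$;
\item the largest rank of a free summand of the conormal module $I/I^2$;
\item the dimension of the space of central elements of $\pi(R)$ of degree two;
\item the dimension of the space of radical elements of $\pi(R)$ of degree two;
\item the largest codimension of an embedded deformation of $R$.
\end{enumerate}
\end{introthm}

This is proved in Theorem \ref{mainA}. Johnson \cite{Joh} showed earlier that a licci ring with a free summand in its conormal module has an embedded deformation. The inequalities $(5)\le(3)\le(4)\le(1)$ and $(2)\le(3)$ hold for all rings, by \cite{Asy,BGPb,Iye}. What is new is the passage from finite projective dimension over a hypersurface to a free summand of $I/I^2$.

Behind Theorem \ref{introA} is a case of Grothendieck's lifting problem. A cyclic module of finite projective dimension over $Q/(f)$ need not lift to $Q$, as Hochster \cite{Hoc} showed; see \cite{Dao,ST} for more examples. Theorem \ref{mainB} shows that this cannot happen for licci ideals. It applies to any list of relations, with the Koszul complex taking the place of the quotient ring.

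\begin{introthm}\label{introB}
Let $I$ be a licci ideal in a complete regular local ring $Q$, and let $\f=f_1,\ldots,f_c$ be elements of $I$. Then $Q/I$ is perfect over the Koszul complex $\Kos^Q(\f)$ if and only if there is an ideal $J$ such that $\f$ is regular on $Q/J$ and $I=J+(\f)$.
\end{introthm}

The consequences reach the module category. In the definition of finite complete intersection dimension \cite{AGP} one may choose a different flat extension of $R$, and a different deformation of it, for each module. A quasi-complete intersection ideal \cite{AHS} need not come from any deformation of $R$ at all \cite{AHS,KSV}. By Theorem \ref{mainC}, over a licci ring one deformation serves every purpose.

\begin{introthm}\label{introC}
If $R$ is licci, then it has an embedded deformation $P\to\widehat R$ with the following properties.
\begin{enumerate}
\item A finitely generated $R$-module $M$ has finite complete intersection dimension if and only if $\pd_P\widehat M<\infty$.
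\item The preimage in $P$ of every quasi-complete intersection ideal of $\widehat R$ is generated by a regular sequence.
\end{enumerate}
\end{introthm}

The proofs do not use multiplication tables of Tor algebras, on which the calculation in \cite{Pol} rests. Instead we compare $\V(R)$ with the linear space $\W(R)$ that is cut out by the free summands of $I/I^2$ and contains $\V(R)$. A link of an ideal of height $g$ involves only $g$ relations, and we show that it preserves both cones along the span of those relations. This is little information for an arbitrary link. For a generic link in the sense of Huneke and Ulrich \cite{HU}, the span contains a generic point of $\W(R)$, which is enough to decide whether $\V(R)=\W(R)$. The argument also applies to some other linkage classes; see Theorem \ref{linear}.

\begin{introthm}\label{introD}
Suppose $I$ is Cohen--Macaulay of height at most three, or has height four and lies in the linkage class of a Gorenstein ideal. Then $\V(R)$ is linear, and the integers \emph{(1)--(4)} of Theorem \ref{introA} are equal.
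\end{introthm}

In height at most three this is a new proof of known results. In height four it covers, for instance, all Cohen--Macaulay almost complete intersections. We do not obtain a description of $\V(R)$ for an arbitrary local ring. Section \ref{limits} records what remains open even for licci rings.

\section{Deformations and Linkage}

This section collects the facts about linkage that are needed later. They go back to Peskine and Szpiro \cite{PS} and to Buchweitz \cite{Buc}; see also \cite{HU}. We prove the statements on deformations because we need them without a coefficient field.

\subsection{Conventions and Notation}

\begin{chunk}
Throughout, $(Q,\n,k)$ is a regular local ring and $I$ is a nonzero proper ideal. Until Section \ref{secring} we write $(R,\m)$ for $Q/I$, and we do not assume that $I\con\n^2$. The ideal $I$ is called Cohen--Macaulay, or Gorenstein, if $R$ is. A complex is \emph{acyclic} if it lies in nonnegative homological degrees and has no homology in positive degrees.
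\end{chunk}

\begin{chunk}\label{inflation}
An \emph{inflation} of $Q$ is a flat local homomorphism $Q\to Q'$ such that $\n Q'$ is the maximal ideal of $Q'$. The ring $Q'$ is then regular, and we set $I'=IQ'$ and $R'=Q'/I'$. Every extension of $k$ is the residue field of some inflation \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. For a finite set of indeterminates $X$, the ring $Q(X)=Q[X]_{\n Q[X]}$ is an inflation with residue field $k(X)$.
\end{chunk}

\begin{chunk}\label{link}
Let $I$ be Cohen--Macaulay of height $g$, and let $\ba=\alpha_1,\ldots,\alpha_g$ be a regular sequence that generates an ideal $\fa\subsetneq I$. By \cite{PS}, the ideal $J=\fa:I$ is Cohen--Macaulay of height $g$, and $I=\fa:J$. One says that $I$ and $J$ are \emph{linked} by $\ba$. The \emph{linkage class} of $I$ consists of the ideals obtained from $I$ by finitely many links. The ideal $I$ is \emph{licci} if its linkage class contains a complete intersection.
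\end{chunk}

\subsection{Deformations of Ideals}

\begin{lemma}\label{acyclic}
Let $P\to\ov P$ be a surjection of local rings. Assume that its kernel $\mathfrak t$ is generated by a regular sequence, or that $\mathfrak t^2=0$ and $\mathfrak t$ is free over $\ov P$. If $C$ is a complex of finite free $P$-modules and $C\otimes_P\ov P$ is acyclic, then $C$ is acyclic and $\Tor^P_{>0}(\h_0(C),\ov P)=0$.
\end{lemma}

\begin{proof}
In the first case we may assume, by induction, that $\mathfrak t=(t)$. The homology sequence of $0\to C\xrightarrow{t}C\to C\otimes_P\ov P\to0$ gives $\h_i(C)=t\h_i(C)$ for $i>0$, and Nakayama's lemma applies. In the second case $C$ is an extension of $C\otimes_P\ov P$ by a direct sum of copies of that complex. In both cases $C$ is therefore a free resolution of $\h_0(C)$, which gives the last assertion.
\end{proof}

\begin{definition}
A \emph{thickening} of $Q$ is a surjection $P\to Q$ of local $Q$-algebras as in Lemma \ref{acyclic}. A \emph{deformation of $I$ over $P$} is an ideal $\wt I$ of $P$ with
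\[
\wt IQ=I\quad\text{and}\quad\Tor^P_{>0}(P/\wt I,Q)=0.
\]
Equivalently, the minimal free resolution of $P/\wt I$ over $P$ specializes to that of $Q/I$ over $Q$.
\end{definition}

\begin{chunk}\label{nested}
If $\wt I_1\con\wt I_2$ are deformations of $I$ over $P$, then $\wt I_1=\wt I_2$. Indeed, the vanishing of $\Tor_1^P(P/\wt I_2,Q)$ gives $(\wt I_2/\wt I_1)\otimes_PQ=0$.

If $I$ is generated by a regular sequence $\ba$, then Lemma \ref{acyclic}, applied to a Koszul complex, shows that any lifting of $\ba$ to $P$ is a regular sequence generating a deformation of $I$. By the previous paragraph, every deformation of $I$ has this form.
\end{chunk}

\begin{chunk}\label{first}
Let $\bt=t_1,\ldots,t_c$ be indeterminates and set $P_1=Q[\bt]/(\bt)^2$. Homomorphisms $\theta_1,\ldots,\theta_c\colon I\to R$ define an ideal of $P_1$,
\[
I_\theta=\Big\{x-\sum_i y_it_i:\ x\in I\text{ and }y_i\in Q\text{ lifts }\theta_i(x)\Big\}.
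\]
These ideals are exactly the deformations of $I$ over $P_1$. To see this, note that an ideal $\wt I$ with $\wt IQ=I$ has the form $I_\theta$ if and only if $\wt I\cap(\bt)=\wt I\,(\bt)$. This equality says that $\Tor_1^{P_1}(P_1/\wt I,Q)=0$. The higher Tor modules then vanish as well, because $(\bt)\cong Q^c$.

If $\wt I$ is a deformation of $I$ over $Q[\![\bt]\!]$, then $\wt IP_1$ is a deformation of $I$ over $P_1$, by Lemma \ref{acyclic}.
\end{chunk}

\subsection{Deformations of Links}

\begin{lemma}\label{deflink}
Let $I$ and $J$ be linked by $\ba$, and let $\wt I$ be a deformation of $I$ over a thickening $P$. Let $\wt\ba$ be a lifting of $\ba$ to $\wt I$, and let $\wt\fa$ be the ideal it generates. Then $\wt\ba$ is a regular sequence, $\wt J=\wt\fa:\wt I$ is a deformation of $J$, and $\wt I=\wt\fa:\wt J$.
\end{lemma}

\begin{proof}
The sequence $\wt\ba$ is regular by \ref{nested}. Let $K$ be its Koszul complex, let $F$ be the minimal free resolution of $P/\wt I$, and let $u\colon K\to F$ lift the surjection $P/\wt\fa\to P/\wt I$. Both complexes have length $g$. Since $Q/I$ is perfect of grade $g$, Lemma \ref{acyclic} shows that $\Hom_P(F,P)$ has cohomology only in degree $g$. The same is true of $\Hom_P(K,P)$.

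For modules annihilated by $\wt\fa$ there is a natural isomorphism $\Ext^g_P(-,P)\cong\Hom_P(-,P/\wt\fa)$. It identifies the map induced by $u$ in degree $g$ with the inclusion $\wt J/\wt\fa\to P/\wt\fa$. Hence a shift of the mapping cone of $\Hom_P(u,P)$ is a free resolution of $P/\wt J$. The same argument over $Q$ shows that this complex specializes to a free resolution of $Q/J$. Thus $\wt J$ is a deformation of $J$.

By symmetry, $\wt\fa:\wt J$ is a deformation of $I$. It contains $\wt I$, so it equals $\wt I$ by \ref{nested}.
\end{proof}

The next result is Buchweitz's theorem \cite{Buc} that licci ideals are unobstructed, in the form we need.

\begin{proposition}\label{unobstructed}
If $I$ is licci, then every deformation of $I$ over $P_1$ is equal to $\wt IP_1$ for some deformation $\wt I$ of $I$ over $Q[\![\bt]\!]$.
\end{proposition}

\begin{proof}
For a complete intersection this follows from \ref{nested}. By induction we may assume that $I$ is linked by $\ba$ to an ideal $J$ for which the assertion holds.

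Let $I_1$ be a deformation of $I$ over $P_1$, and let $\ba_1$ lift $\ba$ to $I_1$. By Lemma \ref{deflink}, $J_1=(\ba_1):I_1$ is a deformation of $J$ and $I_1=(\ba_1):J_1$. Choose a deformation $\wt J$ of $J$ over $Q[\![\bt]\!]$ with $\wt JP_1=J_1$, and lift $\ba_1$ to a sequence $\wt\ba$ in $\wt J$. Then $\wt I=(\wt\ba):\wt J$ is a deformation of $I$, again by Lemma \ref{deflink}. The deformation $\wt IP_1$ is contained in $(\ba_1):J_1=I_1$, so the two are equal by \ref{nested}.
\end{proof}

\section{Two Cones in the Space of Relations}

For $f\in I$ we write $\ov f$ for its class in $I/\n I$. We regard $I/\n I$ as an affine space over $k$. Closed subsets of it are compared on their points over all extensions of $k$.

\subsection{Cohomological Support}

\begin{chunk}
Let $\f$ be a list of elements of $I$, and set $E=\Kos^Q(\f)$. The augmentation $E\to R$ makes $R$ a DG $E$-module. We say that $R$ is \emph{perfect over $E$} if $\Tor^E_i(R,k)=0$ for $i\gg0$. If $\f$ is a regular sequence, then $E\to Q/(\f)$ is a quasi-isomorphism, and the condition means that $\pd_{Q/(\f)}R<\infty$.
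\end{chunk}

\begin{Construction}\label{support}
Let $f_1,\ldots,f_n$ minimally generate $I$. By \cite[2.1]{CD2} there is a quasi-isomorphism $G\to R$ of DG modules over $\Kos^Q(f_1,\ldots,f_n)$, where $G$ is a bounded complex of finite free $Q$-modules. Let $\lambda_i$ be multiplication on $G$ by the $i$th exterior variable. For a field extension $\ell$ of $k$ and a point $a\in\ell^n$, the operator
\[
D_a=\del^G+a_1\lambda_1+\cdots+a_n\lambda_n
\]
on $G\otimes_Q\ell$ has square zero. Let $\V(I)$ be the set of points $a$ at which $D_a$ is not exact. It is defined by the inequality $2\rank D_a<\rank_QG$, so it is a closed subset of $I/\n I$ defined over $k$. It contains the origin, and its formation commutes with inflations.
\end{Construction}

\begin{chunk}\label{criterion}
Let $Q'$ be an inflation with residue field $\ell$. Let $f=\sum q_if_i$ be an element of $I'$, and let $a_i\in\ell$ be the residue of $q_i$. The operator $\sum q_i\lambda_i$ makes $G\otimes_QQ'$ a DG module over $\Kos^{Q'}(f)$. The universal resolution of \cite[2.4]{CD2} then computes $\Tor^{\Kos^{Q'}(f)}(R',\ell)$ by a complex that in high degrees is periodic, with differential $D_a$. Therefore
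\[
\ov f\notin\V(I)\iff R'\text{ is perfect over }\Kos^{Q'}(f).
\]
For $f\neq0$ this says that $\ov f\notin\V(I)$ if and only if $\pd_{Q'/(f)}R'<\infty$. In particular, $\V(I)$ is a cone and does not depend on any choices. When $Q$ is complete and $I\con\n^2$, it is the affine cone over the support $\V(R)$ of \cite{Pol}; see \cite[Theorem 5.2.4]{Pol}.
\end{chunk}

\begin{lemma}\label{restrict}
Suppose $R$ is perfect over $\Kos^Q(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ are any elements of $I$. If $f=\sum q_jf_j$ and some $q_j$ is a unit, then $\ov f\notin\V(I)$.
\end{lemma}

\begin{proof}
After a change of basis we may assume that $f=f_1$. Set $E=\Kos^Q(f_1,\ldots,f_c)$ and $B=\Kos^Q(f)$. Then
\[
R\ot_Bk\simeq R\ot_E(E\otimes_Bk).
\]
The DG $E$-module $E\otimes_Bk$ is an exterior algebra over $k$, so it has a finite filtration whose factors are shifts of $k$. Hence $R\ot_Bk$ has bounded homology, and \ref{criterion} applies.
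\end{proof}

\subsection{The Conormal Subspace}

\begin{definition}
Set
\[
\W(I)=\{\ov f\in I/\n I:\ \theta(f)\in\m\text{ for every }\theta\in\Hom_Q(I,R)\}.
\]
\end{definition}

\begin{chunk}\label{dualbasis}
The set $\W(I)$ is the linear subspace annihilated by the image of the map $\Hom_Q(I,R)\to\Hom_Q(I,k)$. Its formation commutes with inflations, since $\Hom$ commutes with flat base change.

Elements $f_1,\ldots,f_c$ of $I$ have linearly independent classes modulo $\W(I)$ if and only if some matrix $(\theta_i(f_j))$ is invertible over $R$. In that case the $\theta_i$ can be chosen so that $\theta_i(f_j)=\delta_{ij}$. Thus $\codim\W(I)$ is the largest rank of a free summand of $I/I^2$.
\end{chunk}

The following argument is standard; compare \cite{Dao}.

\begin{lemma}\label{weak}
Let $S$ be a local ring and $L$ a proper ideal with $\pd_SS/L<\infty$. Let $f\in L$ be $S$-regular, and let $\theta\colon L\to S/L$ be a homomorphism with $\theta(f)=1$. Then $\pd_{S/(f)}S/L<\infty$.
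\end{lemma}

\begin{proof}
Since $f$ is regular on $S$ and on $L$, the module $L/fL$ has finite projective dimension over $S/(f)$. The map $S/L\to L/fL$ that sends $1$ to the class of $f$ is split by $\theta$.
\end{proof}

\begin{proposition}\label{contain}
There is an inclusion $\V(I)\con\W(I)$.
\end{proposition}

\begin{proof}
Every point outside $\W(I)$ is the class of an element $f$ of $I'$ for some inflation $Q'$. By \ref{dualbasis}, Lemma \ref{weak} and \ref{criterion}, it lies outside $\V(I)$.
\end{proof}

\subsection{Ideals of Small Height}

\begin{definition}
A Cohen--Macaulay ideal is \emph{basic} if it is a complete intersection, or has height at most three, or is Gorenstein of height four.
\end{definition}

\begin{proposition}\label{basic}
If $I$ is basic, then $\V(I)=\W(I)$.
\end{proposition}

\begin{proof}
If $I$ is a complete intersection, then $I/I^2$ is free, so $\W(I)=0$ and the result follows from Proposition \ref{contain}. Assume now that $I$ has height $g\le3$, or is Gorenstein of height $g=4$. These conditions survive inflations. It therefore suffices to prove that $\ov f\notin\V(I)$ implies $\ov f\notin\W(I)$ for $f\in I$.

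Such an $f$ is nonzero, and $R$ has finite projective dimension over $S=Q/(f)$. So $R$ is a perfect cyclic $S$-module of grade $g-1$. For $g\le2$ its minimal resolution over $S$ has length at most one. For $g=3$ it is a Hilbert--Burch complex. For $g=4$ it is the complex associated to the pfaffians of an alternating matrix \cite[Theorem 2.1]{BE}.

In each case we lift the defining matrix to $Q$, keeping it alternating when $g=4$. This gives a complex $C$ of free $Q$-modules such that $C\otimes_QS$ resolves $R$. Write $\h_0(C)=Q/J$. Then $I=J+(f)$, and $f$ is regular on $Q/J$ by Lemma \ref{acyclic}. The composite
\[
I\to I/J\cong Q/J\to R
\]
sends $f$ to $1$, so $\ov f\notin\W(I)$.
\end{proof}

\section{Cohomological Support and Linkage}

\subsection{The Effect of One Link}

The supports of two linked ideals lie in different vector spaces, usually of different dimensions. They can nevertheless be compared along the linking sequence.

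\begin{proposition}\label{onelink}
Let $I$ and $J$ be linked by $\ba$, set $\fa=(\ba)$, and let $f\in\fa\setminus\n\fa$.
\begin{enumerate}
\item The class of $f$ in $I/\n I$ lies in $\V(I)$ if and only if its class in $J/\n J$ lies in $\V(J)$.
\item The class of $f$ in $I/\n I$ lies in $\W(I)$ if and only if its class in $J/\n J$ lies in $\W(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, one implication in each part is enough.

(1) Set $S=Q/(f)$ and suppose that $\pd_SQ/I<\infty$. Then $Q/I$ is a perfect $S$-module of grade $g-1$. The dual of its minimal resolution is a finite free resolution of $\Ext_S^{g-1}(Q/I,S)$. Since $f$ is a minimal generator of $\fa$, the ideal $\fa S$ is generated by an $S$-regular sequence of length $g-1$. Hence $\pd_SQ/\fa<\infty$, and
\[
\Ext_S^{g-1}(Q/I,S)\cong\Hom_S(Q/I,Q/\fa)\cong J/\fa.
\]
The exact sequence $0\to J/\fa\to Q/\fa\to Q/J\to0$ now gives $\pd_SQ/J<\infty$. Apply \ref{criterion}.

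(2) Suppose $\theta\colon I\to Q/I$ sends $f$ to a unit. Choose $y_i\in Q$ lifting $\theta(\alpha_i)$. The elements $\alpha_i-y_it$ lie in the deformation $I_\theta$ of $I$ over $Q[t]/(t^2)$. By Lemma \ref{deflink} they also lie in a deformation of $J$. By \ref{first}, that deformation is $J_\eta$ for some $\eta\colon J\to Q/J$, and $\eta(\alpha_i)$ is the class of $y_i$. If $f=\sum q_i\alpha_i$, then $\sum q_iy_i$ lifts both $\theta(f)$ and $\eta(f)$. So $\eta(f)$ is a unit.
\end{proof}

\subsection{Generic Links}

The next construction is due to Huneke and Ulrich \cite{HU}.

\begin{Construction}\label{generic}
Let $I$ be a Cohen--Macaulay ideal of height $g$ that is not a complete intersection. Let $f_1,\ldots,f_n$ minimally generate $I$, and let $X=(X_{ij})$ be a $g\times n$ matrix of indeterminates. Set
\[
\alpha_i=\sum_{j=1}^nX_{ij}f_j\quad\text{for }1\le i\le g.
\]
Choose a regular sequence $\bbe=\beta_1,\ldots,\beta_g$ in $I$, write $\beta_i=\sum_jb_{ij}f_j$, and set
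\[
P=Q[X]_{(\n,\,X_{ij}-b_{ij})}.
\]
The map $P\to Q$ with $X_{ij}\mapsto b_{ij}$ is a thickening, and $IP$ is a deformation of $I$ over $P$. The sequence $\ba$ lifts $\bbe$, so it is regular on $P$ by \ref{nested}.

The localization of $P$ at $\n P$ is $Q'=Q(X)$. Thus $\ba$ is a regular sequence in $I'$. It does not generate $I'$, because $n>g$. The ideal
\[
J=(\ba)Q':I'
\]
is called a \emph{generic link} of $I$. It does not depend on $\bbe$.
\end{Construction}

\begin{theorem}\label{descent}
Let $I$ be a Cohen--Macaulay ideal that is not a complete intersection. If $\V(J)=\W(J)$ for every generic link $J$ of $I$, then $\V(I)=\W(I)$.
\end{theorem}

\begin{proof}
Set $c=\codim\W(I)$. Choose minimal generators $f_1,\ldots,f_n$ of $I$ such that the classes of $f_{c+1},\ldots,f_n$ form a basis of $\W(I)$. Choose $\theta_1,\ldots,\theta_c\colon I\to R$ with $\theta_i(f_j)=\delta_{ij}$ for $j\le c$. Then $\theta_i(f_j)\in\m$ for $j>c$. We use the notation of Construction \ref{generic} for these generators, and write $\fa=(\ba)Q'$.

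We first show that $c<g$. Suppose not. The $g\times g$ matrix $(\theta_i(\alpha_j))_{1\le i,j\le g}$ has entries in $R'$ and reduces to $(X_{ji})$ over $k(X)$, so it is invertible. Hence there are maps $\eta_i\colon I'\to R'$ with $\eta_i(\alpha_j)=\delta_{ij}$. The map $\eta_i$ factors through $I'/(\alpha_1,\ldots,\alpha_{i-1})$. Applying Lemma \ref{weak} to $\alpha_1,\ldots,\alpha_g$ in turn gives $\pd_{Q'/\fa}R'<\infty$. The rings $R'$ and $Q'/\fa$ have the same depth, so $R'$ is free over $Q'/\fa$. This forces $I'=\fa$, a contradiction.

Thus $\alpha_{c+1}$ is defined. The matrix $(X_{ij})_{1\le i,j\le c}$ is invertible over $Q'$, so there are unique $r_1,\ldots,r_c\in Q'$ with
\[
\sum_{i=1}^cr_iX_{ij}=X_{c+1,j}\quad\text{for }1\le j\le c.
\]
Set
\[
f=\alpha_{c+1}-\sum_{i=1}^cr_i\alpha_i=\sum_{j=c+1}^n\Big(X_{c+1,j}-\sum_{i=1}^cr_iX_{ij}\Big)f_j .
\]
The first expression shows that $f\in\fa\setminus\n\fa$. The second shows that $\ov f\in\W(I)$.

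The residues of the $r_i$ do not involve the indeterminates $X_{c+1,j}$ with $j>c$. Hence the $n-c$ coefficients in the second expression have residues that are algebraically independent over $k$. In other words, $\ov f$ is a generic point of $\W(I)$: a polynomial over $k$ that vanishes at $\ov f$ vanishes on all of $\W(I)$.

By Proposition \ref{onelink}(2), the class of $f$ in $J/\n J$ lies in $\W(J)$, which equals $\V(J)$. By Proposition \ref{onelink}(1), $\ov f\in\V(I)$. Since $\V(I)$ is closed and defined over $k$, it contains $\W(I)$. The opposite inclusion is Proposition \ref{contain}.
\end{proof}

\subsection{Linearity of the Support}

For a Cohen--Macaulay ideal $I$, let $s(I)$ be the least number of links needed to pass from $I$ to a basic ideal, with $s(I)=\infty$ if this is impossible. The next lemma is a version of the principle from \cite{HU} that generic links are at least as efficient as any others.

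\begin{lemma}\label{shorter}
If $0<s(I)<\infty$ and $J$ is a generic link of $I$, then $s(J)<s(I)$.
\end{lemma}

\begin{proof}
Set $s=s(I)$ and choose a chain of links $I=I_0,I_1,\ldots,I_s$ with $I_s$ basic. Let $\bbe_j$ link $I_{j-1}$ and $I_j$. Form the thickening $P$ of Construction \ref{generic} using $\bbe=\bbe_1$.

Set $\wt I_0=IP$ and $\wt\bbe_1=\ba$. For $j=1,\ldots,s$, define $\wt I_j=(\wt\bbe_j):\wt I_{j-1}$, and if $j<s$ let $\wt\bbe_{j+1}$ be any lifting of $\bbe_{j+1}$ to $\wt I_j$. By Lemma \ref{deflink}, each $\wt I_j$ is a deformation of $I_j$. The kernel of $P\to Q$ is generated by a sequence that is regular on $P/\wt I_j$. So $\wt I_j$ is Cohen--Macaulay, with the same height and Betti numbers as $I_j$. In particular, $\wt I_s$ is basic.

Now localize at $\n P$, and set $J_j=\wt I_jQ'$. Then $J_1=J$, which is a proper ideal. If every $J_j$ is proper, then $J_1,\ldots,J_s$ is a chain of links and $J_s$ is basic. Hence $s(J)\le s-1$. Otherwise, let $j\ge2$ be the least index with $J_j=Q'$. Then $J_{j-1}=(\wt\bbe_j)Q'$ is a complete intersection, and $s(J)\le j-2$.
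\end{proof}

\begin{theorem}\label{linear}
If the linkage class of $I$ contains a basic ideal, then $\V(I)=\W(I)$. In particular, this holds when $I$ is licci.
\end{theorem}

\begin{proof}
We use induction on $s(I)$, for all regular local rings at once. The case $s(I)=0$ is Proposition \ref{basic}. If $s(I)>0$, then $I$ is not a complete intersection. By Lemma \ref{shorter} and the induction hypothesis, every generic link $J$ of $I$ satisfies $\V(J)=\W(J)$. Now apply Theorem \ref{descent}.
\end{proof}

\section{Applications to Licci Rings}\label{secring}

\subsection{The Lifting Theorem}

The following result contains Theorem \ref{introB}. For $c=1$, the implication from (2) to (3) is essentially Johnson's theorem \cite{Joh}.

\begin{theorem}\label{mainB}
Assume that $Q$ is complete and $I$ is licci. For elements $\f=f_1,\ldots,f_c$ of $I$, the following are equivalent.
\begin{enumerate}
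\item $Q/I$ is perfect over $\Kos^Q(\f)$.
\item The classes $\ov f_1,\ldots,\ov f_c$ are linearly independent modulo $\W(I)$.
\item There is an ideal $J$ of $Q$ such that $\f$ is regular on $Q/J$ and $I=J+(\f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\implies(2)$: By Lemma \ref{restrict}, no nontrivial $k$-linear combination of the $\ov f_j$ lies in $\V(I)$. By Theorem \ref{linear}, $\V(I)=\W(I)$.

$(2)\implies(3)$: Choose $\theta_i\colon I\to Q/I$ with $\theta_i(f_j)=\delta_{ij}$. The deformation $I_\theta$ of \ref{first} contains $f_j-t_j$ for each $j$. By Proposition \ref{unobstructed} there is a deformation $\wt I$ of $I$ over $Q[\![\bt]\!]$ that contains elements $h_1,\ldots,h_c$ with
\[
h_j\equiv f_j-t_j\pmod{(\bt)^2}.
\]
Consider the map $Q\to Q[\![\bt]\!]/(h_1,\ldots,h_c)$. The two rings have the same residue field, and the congruences show that $\n$ generates the maximal ideal of the target. Since $Q$ is complete, the map is surjective. The target has dimension at least $\dim Q$ and $Q$ is a domain, so the map is bijective.

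We thus obtain a surjection of $Q$-algebras $Q[\![\bt]\!]\to Q$ with kernel $(h_1,\ldots,h_c)$. Let $J$ be the image of $\wt I$, and let $\tau_j$ be the image of $t_j$. Then $Q/J\cong Q[\![\bt]\!]/\wt I$ as $Q$-algebras. The sequence $\bt$ is regular on the latter ring, with quotient $Q/I$. Hence $\tau_1,\ldots,\tau_c$ is regular on $Q/J$, and $I=J+(\tau_1,\ldots,\tau_c)$.

Finally, $f_j\equiv\tau_j$ modulo $(\tau_1,\ldots,\tau_c)^2$. So $\f$ and $\tau_1,\ldots,\tau_c$ generate the same ideal, and $\f$ is also regular on $Q/J$.

$(3)\implies(1)$: With $E=\Kos^Q(\f)$ we have $Q/I\simeq Q/J\otimes_QE$. Therefore $Q/I\ot_Ek\simeq Q/J\ot_Qk$, which has bounded homology.
\end{proof}

\subsection{Embedded Deformations and the Homotopy Lie Algebra}

From now on $R$ is a local ring that is not regular, and $\widehat R=Q/I$ with $Q$ complete and $I\con\n^2$. We write $\V(R)=\V(I)$ and $\W(R)=\W(I)$.

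\begin{chunk}\label{known}
The homotopy Lie algebra $\pi(R)$ has universal enveloping algebra $\Ext_R(k,k)$. An element $z$ of $\pi(R)$ is \emph{central} if $[z,-]=0$, and \emph{radical} if some power of $[z,-]$ is zero. Let $\zeta^2(R)\con\rho^2(R)$ be the spaces of central and of radical elements of degree two. We use the following three facts, valid for every local ring.
\begin{enumerate}
\item Let $P\to\widehat R$ be an embedded deformation of codimension $c$. For each finitely generated $R$-module $M$, its cohomology operators act on $\Ext_R(M,k)$ as Yoneda multiplication by $c$ linearly independent elements of $\zeta^2(R)$, which do not depend on $M$; see \cite{Asy,AS}.
\item If $I/I^2$ has a free summand of rank $c$, then $\dim_k\zeta^2(R)\ge c$; see \cite{Iye}.
\item The cone $\V(R)$ lies in a linear subspace of codimension $\dim_k\rho^2(R)$; see \cite[Theorem 3.1]{BGPb}.
\end{enumerate}
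\end{chunk}

The next result contains Theorems \ref{introA} and \ref{introD}.

\begin{theorem}\label{mainA}
Suppose the linkage class of $I$ contains a basic ideal, and let $c$ be the largest rank of a free summand of $I/I^2$. Then $\V(R)$ is a linear subspace, and
\[
\codim\V(R)=\dim_k\rho^2(R)=\dim_k\zeta^2(R)=c.
\]
If $I$ is licci, then $c$ is also the largest codimension of an embedded deformation of $R$.
\end{theorem}

\begin{proof}
By Theorem \ref{linear} and \ref{dualbasis}, $\V(R)=\W(R)$ is linear of codimension $c$. Parts (2) and (3) of \ref{known} give
\[
c\le\dim_k\zeta^2(R)\le\dim_k\rho^2(R)\le\codim\V(R)=c.
\]
By \ref{known}(1), no embedded deformation has codimension greater than $c$.

Suppose $I$ is licci. Choose $f_1,\ldots,f_c\in I$ whose classes form a basis modulo $\W(R)$. Theorem \ref{mainB} provides an ideal $J$ such that $\widehat R$ is the quotient of $Q/J$ by the regular sequence $f_1,\ldots,f_c$. This sequence lies in $\n^2$, so $Q/J\to\widehat R$ is an embedded deformation of codimension $c$.
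\end{proof}

\begin{remark}\label{imageJ}
With $J$ as in the last paragraph, $\V(R)$ is the image of $J$ in $I/\n I$. Indeed, the conormal module of $Q/J\to\widehat R$ is free on $f_1,\ldots,f_c$. Its coordinate functions give $c$ maps $I\to\widehat R$, and their residues cut out the image of $J$. That image therefore contains $\W(R)$, and both subspaces have codimension $c$.
\end{remark}

\subsection{CI-dimension and Quasi-complete Intersections}

\begin{chunk}\label{cidim}
A finitely generated $R$-module $M$ has \emph{finite complete intersection dimension} if there are local homomorphisms $R\to R'\leftarrow P'$ such that the first is flat, the second is surjective with kernel generated by a regular sequence, and $\pd_{P'}(R'\otimes_RM)<\infty$. We use two results of Avramov, Gasharov and Peeva.
\begin{enumerate}
\item If $M$ has finite complete intersection dimension, then $\Ext_R(M,k)$ is finitely generated over the subalgebra of $\Ext_R(k,k)$ generated by $\zeta^2(R)$; see \cite[5.3]{AGP}.
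\item If $\Ext_R(M,k)$ is finitely generated over the ring of cohomology operators of a deformation $P\to\widehat R$, then $\pd_P\widehat M<\infty$; see \cite[4.2]{AGP}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{tate}
Let $\fb$ be a proper ideal of $\widehat R$, and let $K$ be the Koszul complex on a minimal generating set of $\fb$. The ideal $\fb$ is a \emph{quasi-complete intersection} if $\h_1(K)$ is free over $\widehat R/\fb$ and $\h(K)$ is the exterior algebra on $\h_1(K)$. For example, an exact zero-divisor generates such an ideal.

Choose cycles whose classes form a basis of $\h_1(K)$, and adjoin divided power variables of degree two to kill them. The resulting Tate complex is acyclic \cite[Theorem 1]{BMR}.
\end{chunk}

The next lemma holds for every local ring. It is a variant, over the Koszul complex, of the structure theorem of Kustin and \c{S}ega \cite{KS}.

\begin{lemma}\label{qci}
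Let $\fb$ be a quasi-complete intersection ideal of $\widehat R$, and let $\x=x_1,\ldots,x_m$ be elements of $Q$ whose images minimally generate $\fb$. There are elements $\f=f_1,\ldots,f_h$ of $I\cap(\x)$ with the following properties.
\begin{enumerate}
\item $\widehat R$ is perfect over $\Kos^Q(\f)$.
\item If $L$ is an ideal of $Q$ such that $\f$ is regular on $Q/L$ and $I=L+(\f)$, then $\x$ is regular on $Q/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Kos^Q(\x)=Q\langle e_1,\ldots,e_m\mid\del e_i=x_i\rangle$. Choose elements $z_j=\sum_ia_{ij}e_i$, for $1\le j\le h$, that lift the cycles in \ref{tate}. The $a_{ij}$ lie in $\n$, because $\fb$ is minimally generated by the images of the $x_i$. Set $f_j=\del z_j$, which lies in $I\cap(\x)$, and put
\[
E=Q\langle\xi_1,\ldots,\xi_h\mid\del\xi_j=f_j\rangle,\qquad
A=E\langle e_i,\,y_j\mid\del e_i=x_i,\ \del y_j=z_j-\xi_j\rangle.
\]
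Here the $y_j$ are divided power variables of degree two. The DG $E$-module $A$ is semifree, and $\widehat R\otimes_EA$ is the Tate complex. Thus
\[
\widehat R\otimes_EA\simeq\widehat R/\fb.\tag{$*$}
\]

If we use the cycles $z_j-\xi_j$ as variables in place of the $\xi_j$, then $A$ becomes the tensor product of $\Kos^Q(\x)$ with a DG algebra resolution of $Q$ over itself. So there is a quasi-isomorphism $A\to\Kos^Q(\x)$ that sends $\xi_j$ to $z_j$ and kills the positive divided powers of the $y_j$. Both sides are bounded below complexes of free $Q$-modules, so this map remains a quasi-isomorphism after any base change over $Q$.

(1) Let $K^Q$ be the Koszul complex resolving $k$ over $Q$. The semifree DG $E$-module $A\otimes_QK^Q$ is quasi-isomorphic to $\Kos^Q(\x)\otimes_Qk$. On the latter, the differential and all the $\xi_j$ act as zero, so it is a nonzero direct sum of shifts of $k$. By $(*)$, the complex $\widehat R\otimes_EA\otimes_QK^Q$ has bounded homology. Hence $\widehat R\ot_Ek$ has bounded homology.

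(2) The hypothesis says that $Q/L\otimes_QE\to\widehat R$ is a quasi-isomorphism. Therefore
\[
Q/L\otimes_Q\Kos^Q(\x)\simeq Q/L\otimes_QA\simeq\widehat R\otimes_EA.
\]
The last complex is acyclic by $(*)$, so $\x$ is regular on $Q/L$.
\end{proof}

\begin{theorem}\label{mainC}
Assume that $I$ is licci, and let $P=Q/J\to\widehat R$ be the embedded deformation constructed in the proof of Theorem \ref{mainA}.
\begin{enumerate}
\item A finitely generated $R$-module $M$ has finite complete intersection dimension if and only if $\pd_P\widehat M<\infty$.
\item The preimage in $P$ of every quasi-complete intersection ideal of $\widehat R$ is generated by a regular sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the codimension of the deformation.

(1) If $\pd_P\widehat M<\infty$, then the diagram $R\to\widehat R\leftarrow P$ shows that $M$ has finite complete intersection dimension. For the converse, recall that $\dim_k\zeta^2(R)=c$ by Theorem \ref{mainA}. By \ref{known}(1), the cohomology operators of $P\to\widehat R$ therefore act through a basis of $\zeta^2(R)$. By \ref{cidim}(1), $\Ext_R(M,k)$ is finitely generated over these operators. Now \ref{cidim}(2) gives $\pd_P\widehat M<\infty$.

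(2) Let $\fb$ be such an ideal, and let $\x$ and $\f=f_1,\ldots,f_h$ be as in Lemma \ref{qci}. By Theorem \ref{mainB} and Remark \ref{imageJ}, the classes of the $f_j$ are linearly independent modulo the image of $J$ in $I/\n I$. So there are elements $\g=g_1,\ldots,g_{c-h}$ of $I$ such that $\g,\f$ minimally generates the complete intersection ideal $I/J$ of $P$. This sequence is then regular on $P$.

Apply Lemma \ref{qci}(2) with $L=J+(\g)$. It shows that $\g,\x$ is regular on $P$. Since $\f\con(\x)$, this sequence generates the preimage of $\fb$.
\end{proof}

\begin{remark}
Over a licci ring, then, finite complete intersection dimension is the same as finite virtual projective dimension in the sense of \cite{VPD}. It is preserved by finite direct sums, and it passes from any two terms of a short exact sequence to the third. If a licci ring has no embedded deformation, then its support is the whole space $I/\n I$ and it has no exact zero-divisors.
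\end{remark}

\subsection{Limits of the Results}\label{limits}

The licci hypothesis cannot simply be dropped. The ring
\[
k[\![x,y,z,w]\!]/(x^2,xy,yz,zw,w^2)
\]
has a union of two hyperplanes as its support \cite[Example 5.4]{BGPn}. Artinian rings with quasi-complete intersection ideals that are not embedded are given in \cite{AHS,KSV}.

Theorem \ref{mainC} suggests that the homological algebra of a licci ring is controlled by $P$ more completely than we have shown. The method of this article transports finite projective dimension over a hypersurface along a link. It does not appear to transport the hypotheses below, and we leave them open.

\begin{quest}
Let $R$ be licci and let $P$ be as in Theorem \ref{mainC}.
\begin{enumerate}
\item If the Betti numbers of a finitely generated $R$-module $M$ are bounded by a polynomial, is $\pd_P\widehat M$ finite?
\item If $M$ and $N$ are finitely generated and $\Tor^R_i(M,N)=0$ for $i\gg0$, is one of $\pd_P\widehat M$ and $\pd_P\widehat N$ finite?
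\end{enumerate}
\end{quest}

\end{document}
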